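\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\eps}{\varepsilon}

\title{The Asymptotic Length Of Functional Batch Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
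We determine the asymptotic minimum length of a functional batch code with $s$ information
symbols over $\F_q$ as the list size $t$ tends to infinity. For fixed $q$ and $t=q^{\alpha s}$,
where $1/\alpha$ is not an integer, the length is $(1+\lceil1/\alpha\rceil+o(1))\,t$, and for
$t=q^{o(s)}$ it is $(1+o(1))\,st/\log_q(qt)$. The general statement allows $q$ to grow and leaves
out only the list sizes within a bounded factor of a step of this staircase. For $q=2$ we locate
every step: for $r\ge3$, the first list size at which $r+o(1)$ servers per request suffice is
asymptotic to $\frac1r(2(r-1)!\,2^s)^{1/(r-1)}$, and there recovery sets of size at most $r$ are
enough. This is an asymptotic counterpart of the functional batch conjecture for every locality.
We also find the asymptotic length of binary codes for all list sizes of order $2^s$, and of
binary codes with locality $r$ for all growing list sizes $t=o(2^{s/(r-1)})$.
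\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a prime power $q$ and positive integers $s$ and $t$. We want a family of vectors of $\F_q^s$
such that any $t$ nonzero vectors, equal or not, lie in the spans of $t$ pairwise disjoint
subfamilies. How small can the family be? We show that for large $t$ the number of vectors needed
per member of the list is governed by a staircase function, and for $q=2$ we find where its steps
lie. In coding terms the members of the family are servers, the $t$ vectors are requests, and the
question asks for the minimum length of a functional batch code.

Batch codes~\cite{IKOS} and PIR codes~\cite{FVY} allow several users to read stored data from
disjoint sets of servers. Their functional versions are due to Zhang, Etzion and
Yaakobi~\cite{ZEY}. The servers are the columns of an $s\times n$ matrix over $\F_q$, a
\emph{request} is a nonzero vector of $\F_q^s$, and a \emph{recovery set} for it is a set of
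servers whose span contains it. The matrix \emph{serves} a list if the members of the list have
pairwise disjoint recovery sets. We write $\FB(s,t,q)$ for the least $n$ such that some matrix
serves all lists of $t$ requests, and $\FP(s,t,q)$ for the least $n$ when only lists of $t$ equal
requests have to be served. If recovery sets may have at most $r$ elements, which is called
\emph{locality $r$}, we write $\FB_r$ and $\FP_r$. The argument $q$ is omitted when $q=2$.

Determining these functions is the main problem of the subject~\cite{ZEY,KRS,OHRS}. Much of the
work on it concerns list sizes comparable with $q^s$, where two servers per request are enough.
The equality $\FB(s,2^s)=2^{s+1}-2$ is proved in~\cite{YY,HKRS}. The functional batch conjecture,
which gives $\FB(s,2^{s-1})=2^s-1$, was proved by Zabokritskiy~\cite{Bin}, and Essayag and
Zabokritskiy~\cite{EZ} extended it to $\FB(s,(q^s+q-2)/2,q)=q^s-1$ for every $q$. For smaller
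lists one can split the information symbols into groups and use one of these codes for each
group. When there are many groups, this takes about twice as many servers as the counting bounds
of K\i l\i\c{c}, Ravagnani and Salizzoni~\cite{KRS} require. For equal requests and $q=2$ the
factor two is avoided by the bound $\FP((r-1)m,2^m)\le r(2^m-1)$ of~\cite{ZEY}. For arbitrary
requests, random codes have been analysed when $t$ is fixed~\cite{ZEY} and when $s$ is
fixed~\cite{LR}.

We write $a\sim b$ if $a/b\to1$, and for an integer $r\ge1$ we put
\[
  D_r=D_r(s,t,q)\coloneqq t^{r-1}q^{r-s}.
\]
In a random matrix with $rt$ columns, this is the order of the number of recovery sets of size
$r$ for a given request that contain a given server. Our first result holds over all fields.

\begin{theorem}\label{thm:main}
Let $q$, $s$ and $t$ vary in any way such that $t\to\infty$, and let $r$ be a fixed integer.
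\begin{enumerate}
\item\label{main:a} If $r\ge2$, $D_{r-1}\to0$ and $D_r\to\infty$, then
$\FB(s,t,q)\sim\FP(s,t,q)\sim rt$.
\item\label{main:b} If $s/\log_q(qt)\to\infty$, then
$\FB(s,t,q)\sim\FP(s,t,q)\sim st/\log_q(qt)$.
\item\label{main:c} If $r\ge1$ and $D_r$ stays between two positive constants, then
\[
  (r-o(1))\,t\le\FP(s,t,q)\le\FB(s,t,q)\le(r+1+o(1))\,t .
\]
\end{enumerate}
\end{theorem}

Since $D_1\le1$ and $D_{r+1}=qt\,D_r$, every sequence of parameters with $t\to\infty$ has a
subsequence covered by one of the three parts. In parts~\ref{main:a} and~\ref{main:b}, arbitrary
requests cost asymptotically no more than equal ones. This fails for bounded $t$, because
$\FP(s,2)=s+1$ and $\FB(s,2)\ge(2/\log_23-o(1))s$ \cite{ZEY}. Part~\ref{main:a} contains the
following staircase.

\begin{corollary}\label{cor:stairs}
Fix $q$ and $\alpha>0$ such that $1/\alpha$ is not an integer. If $s\to\infty$ and
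$t=q^{(\alpha+o(1))s}$, then $\FB(s,t,q)\sim(1+\lceil1/\alpha\rceil)\,t$.
\end{corollary}

The steps of the staircase are the ranges in part~\ref{main:c}. There a server lies, on average,
in a bounded number of small recovery sets for a request, and the codes must be structured. The
functional batch conjecture belongs to the step $r=2$: it gives two servers per request at the
list size $2^{s-1}$. Our second result identifies the corresponding list size for every $r\ge3$.
Put
\[
  n_r(s)\coloneqq\bigl(2\,(r-1)!\,2^s\bigr)^{1/(r-1)}.
\]

\begin{theorem}\label{thm:step}
Fix $r\ge3$.
\begin{enumerate}
\item\label{step:a} If $s\to\infty$ and $t\sim n_r(s)/r$, then $\FB(s,t)\sim\FB_r(s,t)\sim rt$.
\item\label{step:b} For every $\eps\in(0,1)$ there is $\delta>0$ such that
$\FP(s,t)\ge(r+\delta)\,t$ whenever $s$ is large and $1\le t\le(1-\eps)\,n_r(s)/r$.
\end{enumerate}
\end{theorem}

For example, about $2\cdot2^{s/2}$ servers can serve every list of $\frac23\,2^{s/2}$ requests
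with locality three. Part~\ref{step:b} allows recovery sets of any size. Counting recovery sets
would only give the value of $n_r(s)$ without the factor $2$; that factor is forced by the
requests that are sums of $r-2$ servers.

For $r=2$ we determine the whole step.

\begin{theorem}\label{thm:curve}
Fix an integer $k\ge0$ and a real $\theta\in[0,1)$ with $k+\theta>0$. If $s\to\infty$ and
$t\sim(k+\theta)2^{s-1}$, then
\[
  \FB(s,t)\sim\FP(s,t)\sim\bigl(k-1+\sqrt{1+3\theta}\,\bigr)\,2^s .
\]
\end{theorem}

Oksner, Hollmann, Riet and Skachek~\cite{OHRS} studied the length under a locality constraint and
gave lower bounds for $\FB_r(s,t)$ of order $t+2^{s/r}$. We obtain its asymptotic value below the
$r$th step.

\begin{theorem}\label{thm:local}
Fix $r\ge2$. If $t\to\infty$ and $t=o(2^{s/(r-1)})$, then
$\FB_r(s,t)\sim\FP_r(s,t)\sim(r!\,t\,2^s)^{1/r}$.
\end{theorem}

Some parts of these statements are known. The lower bounds in Theorem~\ref{thm:main} are
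essentially those of~\cite[Section~4]{KRS}, and for $q=2$ its upper bounds on $\FP$ are
essentially given by the construction of~\cite{ZEY}. The case $\theta=0$ of
Theorem~\ref{thm:curve} follows from~\cite{Bin}, which we use; its asymptotic form also follows
from the rainbow matching theorem of~\cite{CPS}. The lower bound in Theorem~\ref{thm:local} is a
direct count. Our contribution consists of the codes for arbitrary lists and of the lower bounds
in Theorems~\ref{thm:step} and~\ref{thm:curve}.

Two devices come from the theory of covering codes. The lifting in
Subsection~\ref{subsec:lift} is a variant of Davydov's $q^m$-concatenating construction
(see~\cite{DMPW}). Attaching the lines of a plane to disjoint sets of labels with a common sum, as
we do in Subsection~\ref{subsec:seed}, is used in~\cite{Cov} to build almost coverings by Hamming
spheres. An almost covering represents most vectors once, whereas we need, for every vector,
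disjoint representations that use almost all servers.

Section~\ref{sec:model} collects the tools and outlines the proofs. Section~\ref{sec:fields}
proves Theorem~\ref{thm:main}. Section~\ref{sec:lift} turns codes for equal requests into codes
for arbitrary requests and proves Theorem~\ref{thm:curve}. Theorems~\ref{thm:local}
and~\ref{thm:step} are proved in Section~\ref{sec:local}, and Section~\ref{sec:conclusion} lists
what remains open.

\section{Model, tools and outline of the proofs}\label{sec:model}

\subsection{Conventions}\label{subsec:model}

Columns may be repeated or zero, and servers are distinguished by their indices. We write
$[n]=\{1,\dots,n\}$, and a $j$-set is a set with $j$ elements. The \emph{sum} of a set of indices
is the sum of the corresponding vectors. Over $\F_2$ every recovery set for $v$ contains a set
with sum $v$, and we use only such sets. The locality $r$ is always fixed, and implied constants
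may depend on it.

The functions $\FB$ and $\FB_r$ are nondecreasing in $s$ and $t$, and they are subadditive in $t$,
because matrices can be placed side by side. Block diagonal matrices show that $\FB$ is
subadditive in $s$, and $t$ identity matrices give $\FB(s,t,q)\le st$.

\begin{definition}
A matrix \emph{serves $t$ requests with $u$ exceptions} if it serves every list of at most $t$
requests after at most $u$ members have been deleted from the list.
\end{definition}

If such a matrix has $n$ columns, then $\FB(s,t,q)\le n+\FB(s,\lfloor u\rfloor,q)$, where
$\FB(s,0,q)=0$. The same holds with locality $r$.

\subsection{Counting bounds}

The first two parts of the next lemma follow the arguments of~\cite[Section~4]{KRS}.

\begin{lemma}\label{lem:count}
Suppose that an $s\times n$ matrix over $\F_q$ serves $t$ copies of every request.
\begin{enumerate}
\item\label{count:a} $n\ge st/\log_q(eqt)$.
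\item\label{count:b} $n\ge(r+1)t-2r\sum_{j=1}^rn^jq^{j-s}$ for every $r\ge1$.
\item\label{count:c} If $q=2$ and the locality is $r$, then $\sum_{j=1}^r\binom nj\ge t(2^s-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{count:a} Every vector lies in the span of $k=\lfloor n/t\rfloor$ columns, so
$q^s\le\binom nkq^k\le(eqn/k)^k\le(eqt)^{n/t}$.

\ref{count:b} A $j$-set spans at most $q^j$ vectors, and there are at least $q^s/2$ requests. Hence
some request has at most $2\sum_{j=1}^rn^jq^{j-s}$ recovery sets of size at most $r$. Each of its
other recovery sets uses at least $r+1$ servers.

\ref{count:c} Every request is the sum of $t$ different nonempty sets of size at most $r$.
\end{proof}

\subsection{A binary code for the exceptions}

\begin{lemma}\label{lem:greedy}
For $r\ge2$ and all $s,u\ge1$ we have $\FB_r(s,u)=O\bigl(u+(u2^s)^{1/r}\bigr)$.
\end{lemma}

\begin{proof}
Choose $m$ with $ru\le2^m<2ru$, and let $m'\ge0$ be least with $(r-1)m+rm'\ge s$. Put $A=\F_2^m$
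and $B=\F_2^{m'}$, and let $\Delta$ be the diagonal of $A^r$. We work in $(A^r/\Delta)\times B^r$,
whose dimension is at least $s$. The server $(i,a,b)\in[r]\times A\times B$ has $a$ and $b$ in the
$i$th positions of the two factors and zeros elsewhere. The request represented by
$(v_1,\dots,v_r,w_1,\dots,w_r)$ has the $2^m$ disjoint recovery sets
$\{(i,v_i+a,w_i):i\in[r]\}$, $a\in A$. We serve the requests one at a time. Fewer than $ru$
servers are in use when a request is considered, so one of its sets is free. The length is
$r2^{m+m'}\le r\max\{2^m,\,2(2^{m+s})^{1/r}\}$.
\end{proof}

For $m'=0$ this matrix is, apart from zero columns, the functional PIR code of~\cite{ZEY}.

\subsection{The matching theorem}

Suppose that the edges of a hypergraph carry nonnegative weights. The \emph{load} of a vertex, or
of a pair of vertices, is the total weight of the edges that contain it. We call the weighting
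\emph{$\delta$-spread} if every vertex has load at most $1$ and every pair has load at most
$\delta$. We use Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For every $k$ and $\eps>0$ there is $\delta=\delta(k,\eps)\in(0,1)$ with the following property.
If a hypergraph with nonempty edges of size at most $k$ has a $\delta$-spread weighting of total
weight $w$, then it has at least $(1-\eps)w$ pairwise disjoint edges.
\end{theorem}

We also use McDiarmid's inequality~\cite{McD}: if a function of $n$ independent variables changes
by at most $c$ when one variable is changed, then it deviates from its mean by more than $y$ with
probability at most $2\exp(-2y^2/(c^2n))$.

\subsection{Outline of the proofs}

\subsubsection*{Between the steps}
If $D_r$ is large, then in a random matrix with $rt$ columns the recovery sets of size $r$ for each
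request have a spread weighting of total weight almost $t$. Spread weightings can be averaged over
the members of a list, so Theorem~\ref{thm:kahn} applies to all lists. No union bound over the
lists is needed.

\subsubsection*{On the steps}
When $D_r$ is bounded, the weightings are no longer spread. We start instead from a fixed binary
code for equal requests, called a seed, and replace each server by an affine space. Each recovery
set of the seed becomes a family of recovery sets with one free parameter. Choosing the parameters
without collisions is a version of Hall's problem on abelian groups~\cite{Hall} with many
permutations in place of two, and Theorem~\ref{thm:hall} solves it with few exceptions.

It remains to find seeds. Random seeds suffice for Theorems~\ref{thm:curve} and~\ref{thm:local}.
For Theorem~\ref{thm:step} the seed consists of blocks with random labels. The sum of $r-1$ blocks
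is usually a hyperplane, and the hyperplanes with the same sum of labels belong to one pencil, so
they are almost disjoint. This produces almost perfect systems of recovery sets for all requests
whose label lies in a set $\cA$. We arrange that $\cA$ meets every pair $\{a,a+z\}$, for a fixed
$z$, and then factor out $z$. This is the source of the factor $2$ in $n_r(s)$.

\section{Arbitrary fields}\label{sec:fields}

\subsection{Random matrices}

\begin{proposition}\label{prop:random}
For every $r\ge2$ and $\eps\in(0,1)$ there is $C$ such that, if $t\ge C$ and $D_r\ge C$, then some
$s\times rt$ matrix over $\F_q$ serves $t$ requests with $\eps t$ exceptions.
\end{proposition}

\begin{proof}
If $s\le r$, we take $t$ identity matrices. Let $s>r$. From $D_r\ge1$ we get
$q\le q^{s-r}\le t^{r-1}$, and hence
\begin{equation}\label{eq:poly}
  q^s\le t^{r^2}.
\end{equation}
Put $n=rt$, $\eta=\eps/4$ and $\delta=\delta(r+1,\eta)$, and let $G$ be a uniformly random
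$s\times n$ matrix. For a request $v$ let $Y_v$ be the largest total weight of a $\delta$-spread
weighting of its recovery sets of size $r$. Clearly $Y_v\le n/r=t$.

\emph{The mean of $Y_v$.} A \emph{solution} is a vector $c\in\F_q^n$ of Hamming weight $r$ with
$Gc=v$. For distinct nonzero $c,c'$, the events $Gc=v$ and $Gc'=v$ are independent if $c,c'$ are
linearly independent, and mutually exclusive otherwise. For a set $I$ of one or two indices, let
$d(I)$ be the number of solutions whose support contains $I$. It follows that
$\operatorname{Var}d(I)\le\E d(I)$. For $|I|=1$ the mean is
\[
  D\coloneqq\binom{n-1}{r-1}(q-1)^rq^{-s}\ge2^{-r}D_r ,
\]
and for $|I|=2$ it is $(r-1)D/(n-1)$. The expected number of solutions is $tD$.

Put $T_I=(1+\eta)D$ if $|I|=1$ and $T_I=\delta D$ if $|I|=2$, and call $I$ \emph{heavy} if
$d(I)>T_I$. For large $t$ we have $T_I\ge(1+\eta)\E d(I)$. A heavy set therefore satisfies
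$d(I)\le d(I)^2/T_I\le(1+1/\eta)^2(d(I)-\E d(I))^2/T_I$, and so
\[
  \E\sum_{I\text{ heavy}}d(I)\le\frac{(1+1/\eta)^2}{\delta D}\sum_I\E d(I)
  \le\frac{(1+1/\eta)^2r^2}{\delta}\,t .
\]
Let every solution whose support contains no heavy set add $1/((1+\eta)D)$ to the weight of its
support. This weighting is $\delta$-spread, and it shows that $\E Y_v\ge(1-2\eta)t$ when $D$ is
large.

\emph{All requests.} Changing one column changes $Y_v$ by at most $1$, since the sets through that
column have total weight at most $1$. Thus $Y_v<(1-3\eta)t$ has probability at most
$2\exp(-2\eta^2t/r)$. By~\eqref{eq:poly}, for large $t$ some $G$ satisfies $Y_v\ge(1-3\eta)t$ for
all requests $v$. Fix such a $G$ and optimal weightings $w_v$.

\emph{All lists.} Given $v_1,\dots,v_t$, form a hypergraph whose vertices are the servers and $t$
new vertices $p_1,\dots,p_t$. For every recovery set $R$ of size $r$ for $v_j$, give the edge
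$R\cup\{p_j\}$ the weight $w_{v_j}(R)/t$. All vertices have load at most $1$. Two servers have
load at most $\delta$, and a server together with some $p_j$ has load at most $1/t\le\delta$. The
total weight is at least $(1-3\eta)t$. Theorem~\ref{thm:kahn} gives $(1-\eps)t$ disjoint edges,
and these serve different members of the list.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $t\to\infty$. We first show that, for fixed $r$,
\begin{align}
  D_r\to0\quad&\Longrightarrow\quad\FP(s,t,q)\ge(r+1-o(1))\,t,\label{eq:lower}\\
  D_r\to\infty\quad&\Longrightarrow\quad\FB(s,t,q)\le(r+o(1))\,t.\label{eq:upper}
\end{align}
If $n\le(r+1)t$ and $j\le r$, then $n^jq^{j-s}\le(r+1)^j\,tD_j=O(tD_r)$. Hence~\eqref{eq:lower}
follows from Lemma~\ref{lem:count}\ref{count:b}.

In~\eqref{eq:upper} we have $r\ge2$, and we may assume $s>r$, so that $s=O(\log t)$
by~\eqref{eq:poly}. For $t/\log^2t\le u\le t$ we have
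\[
  D_{r+1}(s,u,q)=(u/t)^r\,qt\,D_r(s,t,q)\ge t/\log^{2r}t .
\]
Proposition~\ref{prop:random}, with $r+1$ in place of $r$ and $\eps=1/2$, gives
$\FB(s,u,q)\le(r+1)u+\FB(s,\lfloor u/2\rfloor,q)$ for all these $u$. We iterate until the list size
drops below $t/\log^2t$ and then use $\FB(s,u,q)\le su$. This yields
$\FB(s,u,q)\le2(r+1)u+o(t)$ for all $u\le t$. One more application of
Proposition~\ref{prop:random} gives $\FB(s,t,q)\le rt+2(r+1)\eps t+o(t)$ for every $\eps$, which
proves~\eqref{eq:upper}.

Parts~\ref{main:a} and~\ref{main:c} follow from \eqref{eq:lower}, \eqref{eq:upper} and
$D_{r+1}=qt\,D_r$; for $r=1$ the lower bound in~\ref{main:c} is trivial. The lower bound
in~\ref{main:b} is Lemma~\ref{lem:count}\ref{count:a}. For the upper bound fix $r\ge3$ and put
$s'=r+\lfloor(r-2)\log_qt\rfloor$. Then $D_r(s',t,q)\ge t$ and $s'\ge(r-2)\log_q(qt)$. By
subadditivity and~\eqref{eq:upper},
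\[
  \FB(s,t,q)\le\lceil s/s'\rceil\,(r+o(1))\,t\le\Bigl(\frac r{r-2}+o(1)\Bigr)\frac{st}{\log_q(qt)} .
\]
Since $r$ is arbitrary, this completes the proof.\qed

\section{From equal requests to arbitrary requests}\label{sec:lift}

From now on $q=2$.

\subsection{A simultaneous form of Hall's theorem}

For $N=2$ and the trivial group $\Gamma$, Hall's theorem~\cite{Hall} gives the next statement with
at most one index deleted. We need it for every $N$.

\begin{theorem}\label{thm:hall}
Let $N,g\ge1$ and $\eps\in(0,1)$, and let $M$ be sufficiently large in terms of these. Let $A$ be
a vector space over $\F_2$ with $M$ elements, let $\Gamma$ be a group of at most $g$ linear
automorphisms of $A$, and let $|I|\le M$. Suppose that $\gamma_{ji}\in\Gamma$ and $b_{ji}\in A$ are
given for $j\in I$ and $i\in[N]$. Then, after deleting at most $\eps M$ indices from $I$, one can
choose $a_j\in A$ such that for each $i\in[N]$ the elements $\gamma_{ji}(a_j+b_{ji})$, $j\in I$,
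are distinct.
\end{theorem}

\begin{proof}
It suffices to delete at most $4\eps M$ indices. Let $\delta=\delta(N+1,\eps)$ and $\eta_0=1$.
Given $\eta_k$, put
\[
  w_k=2^{gN^2/\eta_k},\qquad T_k=(Ngw_k)^N,\qquad p_k=(\eps/T_k)^N,
\]
and choose $\eta_{k+1}\in(0,\eta_k)$ with
\begin{equation}\label{eq:eta}
  \eta_{k+1}\le\delta p_k,\qquad N(N+1)\sqrt{gw_k\eta_{k+1}}\le\eps p_k .
\end{equation}
We assume that $M\ge1/\eta_{k+1}$ for all $k\le N^2/\eps$.

\emph{Step 1: frequent differences.} For $d\in A$ let $Mf(d)$ be the number of triples $(j,i,i')$
with $b_{ji}+b_{ji'}=d$. As $\sum_df(d)\le N^2$, there is $k\le N^2/\eps$ such that the values
$f(d)$ in $(\eta_{k+1},\eta_k]$ have sum at most $\eps$. Write $\eta=\eta_{k+1}$, $p=p_k$ and
$\omega=gw_k$. Delete the at most $\eps M$ indices $j$ for which some $f(b_{ji}+b_{ji'})$ lies in
this interval. Let $W$ be the span of all $\gamma d$ with $\gamma\in\Gamma$ and $f(d)>\eta_k$. It
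is $\Gamma$-invariant, and $|W|\le w_k$. For the remaining indices,
\begin{equation}\label{eq:rare}
  \text{each }d\notin W\text{ has the form }b_{ji}+b_{ji'}\text{ for at most }\eta M\text{ indices }j.
\end{equation}

\emph{Step 2: types.} For a given $j$, let $c(i)$ be the least $c\in[N]$ with $b_{ji}+b_{jc}\in W$.
The \emph{type} of $j$ is the sequence of the triples
$(c(i),\gamma_{ji},b_{ji}+b_{j,c(i)})$, $i\in[N]$. There are at most $T_k$ types. Let
$\pi_\tau M$ be the number of indices of type $\tau$. Delete the at most $\eps M$ indices whose
type has $\pi_\tau<\eps/T_k$, and let $I'$ be the remaining set. Let $C_\tau$ be the set of values
of the function $c$ in the type $\tau$. If $j$ has type $\tau$ and $c,c'\in C_\tau$ are different,
then $b_{jc}+b_{jc'}\notin W$.

The maps $x\mapsto\gamma(x+w)$, with $\gamma\in\Gamma$ and $w\in W$, form a group whose orbits on
$A$ have size at most $\omega$. Colour the orbits independently, using the colour $\tau$ with
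probability $\pi_\tau$ and no colour with the remaining probability. Define a hypergraph on
$I'\cup([N]\times A)$ as follows. For $j\in I'$ of type $\tau$ and $a\in A$, the set
\[
  e(j,a)=\{j\}\cup\{(c,a+b_{jc}):c\in C_\tau\}
\]
is an edge if all the points $a+b_{jc}$, $c\in C_\tau$, have colour $\tau$.

Pairwise disjoint edges $e(j,a_j)$ give elements as required. Indeed, $\gamma_{ji}(a_j+b_{ji})$
lies in the orbit of $a_j+b_{j,c(i)}$, so its colour is the type of $j$, and indices of different
types do not collide. Within one type, it is the image of $a_j+b_{j,c(i)}$ under a bijection that
depends only on $i$ and the type, and these points are distinct.

\emph{Step 3: weights.} Let $P(j,a)\ge\pi_\tau^N\ge p$ be the probability that $e(j,a)$ is an edge.
If it is an edge, give it the weight $1/(MP(j,a))\le1/(Mp)$. The expected total weight is $|I'|$.
By~\eqref{eq:rare}, a pair of vertices lies in at most $\max\{1,\eta M\}=\eta M$ edges, so its load
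is at most $\eta/p\le\delta$.

The load of $j\in I'$ has mean $1$. It is a sum of $M$ terms, each of which shares an orbit with
at most $N^2\omega$ terms. Its variance is therefore at most
$N^2\omega/(Mp^2)\le N^2\omega\eta/p^2$.

For a vertex $(c,x)$ we condition on the colour of $x$. The load is zero unless this colour is a
remaining type $\tau$ with $c\in C_\tau$. In that case the load is a sum of $\pi_\tau M$ terms, one
for each $j$ of type $\tau$, each with conditional mean $1/(\pi_\tau M)$. The term of $j$ depends
only on the colours of the points $x+b_{jc}+b_{jc'}$, $c'\in C_\tau\setminus\{c\}$. Their orbits
contain at most $N\omega$ points, so by~\eqref{eq:rare} at most $N\omega\eta M$ terms depend on one
of these orbits. Thus the load has conditional mean $1$ and variance at most $N\omega\eta/p^2$.

Hence the expected excess of each load over $1$ is at most $N\sqrt{\omega\eta}/p$. There are at
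most $(N+1)M$ vertices, so by~\eqref{eq:eta} the expected sum of the excesses is at most $\eps M$.
We remove the excesses by lowering weights, vertex by vertex. For some colouring this leaves a
$\delta$-spread weighting of total weight at least $|I'|-\eps M$, and Theorem~\ref{thm:kahn} gives
$|I'|-2\eps M\ge|I|-4\eps M$ disjoint edges.
\end{proof}

\subsection{Lifting a seed}\label{subsec:lift}

\begin{definition}
A \emph{seed} is a family $g_1,\dots,g_N$ of vectors of $\F_2^{s_0}$. A vector of $\F_2^{s_0}$,
which may be zero, is \emph{$(u,r)$-good} if it is the sum of each of $u$ pairwise disjoint subsets
of $[N]$ of size at least $r$. The seed is \emph{$(u,r)$-complete} if every vector of $\F_2^{s_0}$
is the sum of each of $u$ pairwise disjoint $r$-sets.
\end{definition}

\begin{proposition}\label{prop:lift}
Fix a seed and integers $u\ge1$ and $r\ge2$, and let $m\to\infty$.
\begin{enumerate}
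\item\label{lift:a} There is a matrix with $N2^m$ columns in $\F_2^{s_0}\times\F_2^{(r-1)m}$ that
serves all but $o(2^m)$ members of every list of at most $u2^m$ requests whose first components
are $(u,r)$-good. For $r=2$ its columns are all pairs $(g_i,a)$ with $a\in\F_2^m$.
\item\label{lift:b} If the seed is $(u,r)$-complete, and $m'=0$ or $m'\to\infty$, then
\[
  \FB_r\bigl(s_0+(r-1)m+rm',\,u2^m\bigr)\le(N+o(1))\,2^{m+m'}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\nu\ge1$ with $2^\nu\ge N$. In the ring $\Lambda=\F_{2^\nu}\times\F_{2^{\nu+1}}$ choose
$\alpha_1,\dots,\alpha_N$ whose pairwise differences are units. Every large $m$ is a nonnegative
integer combination of $\nu$ and $\nu+1$, so $A=\F_2^m$ can be made a $\Lambda$-module. The units
of $\Lambda$ act on $A$ as a group $\Gamma$ of bounded order.

\ref{lift:a} The server $(i,a)\in[N]\times A$ holds the column
$(g_i,\,a,\,\alpha_ia,\dots,\alpha_i^{r-2}a)$. Consider a vector $(v,w_0,\dots,w_{r-2})$ and a set
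$J\subseteq[N]$ with sum $v$ and $|J|\ge r$. Vandermonde matrices in the $\alpha_i$ are invertible,
so there are $y_i\in A$ with $\sum_{i\in J}\alpha_i^ky_i=w_k$ for $0\le k\le r-2$. By Lagrange
interpolation, the units $\gamma_i=\prod_{l\in J\setminus\{i\}}(\alpha_i-\alpha_l)^{-1}$ satisfy
$\sum_{i\in J}\gamma_i\alpha_i^k=0$ for $0\le k\le|J|-2$. Put $b_i=\gamma_i^{-1}y_i$. Then for every
$a\in A$ the set
\begin{equation}\label{eq:line}
  \{(i,\gamma_i(a+b_i)):i\in J\}
\end{equation}
has the given vector as its sum.

Divide the list into at most $2^m$ bundles, each consisting of $u$ members with the same first
component, and fewer than $u2^{s_0}$ further members. Assign disjoint sets $J$ to the members of
each bundle. For the bundle $j$, the sets~\eqref{eq:line} define $\gamma_{ji}$ and $b_{ji}$ for all
$i$ in the union of these sets $J$; for the other $i$ put $\gamma_{ji}=1$ and $b_{ji}=0$.
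Theorem~\ref{thm:hall} chooses $a=a_j$ for all but $o(2^m)$ bundles so that all the resulting sets
are disjoint.

\ref{lift:b} The argument above applies to lists of arbitrary vectors, zero included, and we may
now take $|J|=r$ throughout. Make $A'=\F_2^{m'}$ a $\Lambda$-module. Replace each server $(i,a)$
by the servers $(i,a,c)$, $c\in A'$, appending $(c,\alpha_ic,\dots,\alpha_i^{r-1}c)$ to its column.
Each set~\eqref{eq:line} has exactly one extension with a prescribed sum in the new coordinates,
and extensions of disjoint sets are disjoint. The new matrix has $N2^{m+m'}$ columns, and it
serves $u2^m$ requests with locality $r$ and $o(2^m)$ exceptions. By Lemma~\ref{lem:greedy} the
exceptions need $o(2^{m+m'})$ further columns.
\end{proof}

\begin{example}
The seed that consists of $r$ vectors of the zero space is $(1,r)$-complete. Hence
$\FB_r((r-1)m,2^m)\le(r+o(1))2^m$. Thus the bound of~\cite{ZEY} for equal requests holds
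asymptotically for arbitrary requests.
\end{example}

\subsection{List sizes of order \texorpdfstring{$2^s$}{2\textasciicircum s}}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Put $\alpha=\sqrt{1+3\theta}-1$, so that $0\le\alpha<1$ and $\theta=(2\alpha+\alpha^2)/3$. The
claimed length is $(k+\alpha)2^s$.

\emph{The lower bound.} Consider matrices that serve $t$ copies of every request. Passing to a
subsequence, we may assume that they have $n=(l+\beta+o(1))2^s$ columns, where $l\ge0$ is an integer
and $0\le\beta<1$. Let $\mu(x)$ be the number of columns equal to $x$. Among disjoint sets with sum
$v\ne0$, at most $\mu(v)$ have size one and at most $\frac12\sum_x\min\{\mu(x),\mu(x+v)\}$ have
size two. Therefore
\[
  3t\le n+2\mu(v)+\tfrac12\sum_x\min\{\mu(x),\mu(x+v)\}.
\]
The sets $S_j=\{x:\mu(x)\ge j\}$, $j\ge1$, have size at most $2^s$ and total size $n$. By
convexity,
\[
  \sum_{x,y}\min\{\mu(x),\mu(y)\}=\sum_j|S_j|^2\le(l+\beta^2+o(1))\,4^s .
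\]
Averaging over $v\ne0$ gives $k+\theta\le l+(2\beta+\beta^2)/3$. The right side is a strictly
increasing function of $l+\beta$, so $l+\beta\ge k+\alpha$.

\emph{A seed.} By~\cite{Bin}, $k$ copies of the simplex code, each of length $2^s-1$, serve every
list of $k2^{s-1}$ requests. It remains to serve $(\theta+o(1))2^{s-1}$ requests with
$(\alpha+o(1))2^s$ columns. For $\theta=0$ this is Lemma~\ref{lem:greedy}, so let $\theta>0$.

Let $L=2^{s_0}\to\infty$, and let $S$ contain each vector of $\F_2^{s_0}$ independently with
probability $\alpha$. For $v\ne0$ put $S_v=\{x\in S:x+v\notin S\}$, and let
$\lambda=\alpha(1-\alpha)$. By McDiarmid's inequality and a union bound, some $S$ has
$|S|\sim\alpha L$ and the following properties for all $v\ne0$ and $x\notin\{0,v\}$: it contains
$(\alpha^2/2+o(1))L$ pairs with sum $v$; we have $|S_v|\sim\lambda L$; and there are
$(\lambda^2+o(1))L$ vectors $y$ with $y,\,x+y+v\in S_v$.

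The pairs with sum $v$ are disjoint from each other and from $S_v$. Consider the triples with sum
$v$ in $S_v\setminus\{0,v\}$. Each point of this set lies in $(\lambda^2/2+o(1))L$ of them, and two
points lie in at most one. Theorem~\ref{thm:kahn}, with equal weights, gives $(\lambda/3-o(1))L$
disjoint triples. Now $\alpha^2/2+\lambda/3=\theta/2$. So for every small $\eps>0$ we can fix a
seed $S$ with $|S|\le(\alpha+\eps)L$ for which all nonzero vectors are $(u,2)$-good, where
$u\ge(\theta/2-\eps)L$.

\emph{The lift.} We use the columns $S\times\F_2^m$, where $m=s-s_0$. Requests with first component
zero need an additional argument. Fix $d\ge2$ with $2^{-d}\le\eps$, and let a list of at most $u2^m$
requests be given. A random subspace of codimension $d$ in $\F_2^m$ contains a given nonzero vector
with probability at most $2^{-d}$. Hence there is a decomposition $\F_2^m=B\oplus A$ with
$\dim B=d$ such that at most $\eps u2^m$ of the requests lie in $\{0\}\times A$. Our matrix is also
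the lift by $A$ of the seed $S\times B$.

For this seed every nonzero $(v,b)$ is $(u2^d,2)$-good. If $v=0$, we use the
$|S|2^{d-1}\ge u2^d$ pairs $\{(x,y),(x,y+b)\}$. If $v\ne0$, identify $B$ with $\F_{2^d}$ and choose
$\zeta\in B\setminus\{0,1\}$. A pair $\{x,x'\}$ or a triple $\{x,x',x''\}$ with sum $v$ gives the
$2^d$ disjoint sets
\[
  \{(x,y),(x',y+b)\}\qquad\text{or}\qquad\{(x,y),(x',\zeta y),(x'',(1+\zeta)y+b)\}\qquad(y\in B).
\]
By Proposition~\ref{prop:lift}\ref{lift:a}, our $|S|2^m\le(\alpha+\eps)2^s$ columns serve
$(\theta+o(1))2^{s-1}$ requests with $O(\eps)2^s$ exceptions. By Lemma~\ref{lem:greedy} these need
$O(\sqrt\eps\,)2^s$ further columns, and $\eps$ is arbitrary.
\end{proof}

\section{Locality \texorpdfstring{$r$}{r}}\label{sec:local}

\subsection{Labels}

Fix $h\ge2$. For a large integer $Q$, call an integer $k$ \emph{admissible} if
$|k-(3h-1)\log_2Q|\le h$. Every residue class modulo $h$ contains an admissible integer. For
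admissible $k$ put
\[
  \ell\coloneqq\bigl\lfloor(h!\,Q\,2^k)^{1/h}\bigr\rfloor,\qquad\text{so that}\qquad
  \ell=\Theta(Q^3),\quad\binom\ell h2^{-k}\sim Q .
\]
Fix a nonzero $z\in\F_2^k$. Given \emph{labels} $x_1,\dots,x_\ell\in\F_2^k$, the sum of a set
$J\subseteq[\ell]$ is $x(J)=\sum_{i\in J}x_i$.

\begin{definition}
An $(h+1)$-set $J$ with sum $a$ is \emph{isolated} if it is disjoint from every set of size less
than $h$ with sum in $\{a,a+z\}$, and shares at most one index with every other $(h+1)$-set with
sum in $\{a,a+z\}$.
\end{definition}

\begin{lemma}\label{lem:labels}
As $Q\to\infty$, for every admissible $k$ there are labels such that the following hold uniformly
for all $a\in\F_2^k$.
\begin{enumerate}
\item\label{lab:a} There are $(1+o(1))Q$ sets of size $h$ with sum $a$, and all but $o(Q)$ of them
are disjoint from all the others.
\item\label{lab:b} There are at least $(1-o(1))\,\ell Q/(h+1)$ isolated sets with sum $a$.
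\end{enumerate}
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly. The sums of two distinct nonempty sets are then
independent and uniform. Each assertion below fails for a given $a$ with probability smaller than
any fixed power of $1/\ell$. Since $2^k\le\ell^h$, we may assume that it holds for all $a$.

We use the disjointness lemma of Erd\H{o}s and Tetali~\cite{ET}. Suppose that each event in a
family depends on a bounded set of indices and that the probabilities have sum at most $\mu$. Then
$y$ of the events with pairwise disjoint index sets occur with probability at most $\mu^y/y!$. If
this does not happen, a maximal disjoint family provides $O(y)$ indices that meet the index set of
every event that occurs.

\emph{Small sets.} For $1\le j<h$ the expected number of $j$-sets with sum $a$ is
$O(Q/\ell)\le1$, so $O(\log\ell)$ indices meet all of them. Those that contain $i$ correspond to
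$(j-1)$-sets with sum $a+x_i$. By induction on $j$, every vector is the sum of at most $K$ sets of
size less than $h$, where $K=O(\log^h\ell)$.

\emph{Sets of size $h$.} Let $Y_i$ be the number of $h$-sets with sum $a$ and largest index $i$.
Given $x_1,\dots,x_{i-1}$, its mean is the constant $\binom{i-1}{h-1}2^{-k}\le1$. Replace $Y_i$ by
this constant if some vector is the sum of more than $K$ subsets of $[i-1]$ of size $h-1$; by the
previous paragraph we may assume that no replacement takes place. The modified variables lie in
$[0,K]$ and have constant conditional means, so the usual proof of Chernoff's bound applies to
them. Their sum deviates from $\binom\ell h2^{-k}$ by more than $Q^{2/3}$ with probability
$\exp(-\Omega(Q^{1/3}/K))$. This proves the first half of~\ref{lab:a}.

The expected number of pairs of distinct intersecting $h$-sets with sum $a$ is $O(Q^2/\ell)\le1$.
Hence $O(\log\ell)$ indices meet the union of every such pair. An index lies in at most $K$ of the
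$h$-sets with sum $a$, so there are $O(K^2\log\ell)=o(Q)$ such pairs. This proves~\ref{lab:a}.

\emph{Sets of size $h+1$.} Those with sum $a$ that contain $i$ correspond to the $h$-sets with sum
$a+x_i$ that avoid $i$. There are $(1+o(1))Q$ of these, since at most $K$ sets with this sum and
size contain $i$. So $(1+o(1))\ell Q/(h+1)$ sets of size $h+1$ have sum $a$. Only $O(KQ)$ of them
meet a set of size less than $h$ with sum in $\{a,a+z\}$.

Finally, consider the pairs of distinct $(h+1)$-sets with sums in $\{a,a+z\}$ that share at least
two indices. Their expected number is $O(\ell^{2h}2^{-2k})=O(\ell^{2/3})$, so $O(\ell^{3/4})$
indices meet the union of every such pair. These indices lie in $O(\ell^{3/4}Q)$ of the sets in
question, and each such set belongs to $O(K)$ pairs, because two given indices lie in at most $2K$
of the sets. There are thus $O(\ell^{3/4}QK)=o(\ell Q)$ pairs, and~\ref{lab:b} follows.
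\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The lower bound is Lemma~\ref{lem:count}\ref{count:c}. Let $\eps>0$ be small, and apply
Lemma~\ref{lem:labels}\ref{lab:a} with $h=r$. There is $Q_0\ge1/\eps$ such that for all $Q\ge Q_0$
and all admissible $k$ the labels form a $(u,r)$-complete seed with $u\ge(1-\eps)Q$.

Choose $m$ with $Q_0\le t2^{-m}<2Q_0$, put $Q=\lfloor t2^{-m}\rfloor$, and choose an admissible $k$
for which $m'=(s-k-(r-1)m)/r$ is an integer. Only finitely many seeds occur, and the hypotheses on
$t$ give $m,m'\to\infty$. By Proposition~\ref{prop:lift}\ref{lift:b}, we can serve
$u2^m\ge(1-2\eps)t$ requests with locality $r$ using
\[
  (\ell+o(1))2^{m+m'}\le(1+o(1))\bigl(r!\,Q2^m\,2^s\bigr)^{1/r}\le(1+o(1))(r!\,t\,2^s)^{1/r}
\]
columns. Since $t=o((t2^s)^{1/r})$, Lemma~\ref{lem:greedy} serves the other requests with
$O(\eps^{1/r})(t2^s)^{1/r}$ columns.
\end{proof}

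\subsection{Choosing one label from each pair}

The construction in the next subsection handles requests with label $a$ provided that it uses no
set of blocks containing $h-1$ blocks with label sum $a$. The following lemma makes this
restriction harmless for half of all labels.

\begin{lemma}\label{lem:sides}
For any labels there is a set $\cA\subseteq\F_2^k$ that contains exactly one element of each pair
$\{a,a+z\}$ and has the following property. If $J$ is isolated and $x(J)\in\cA$, then
$x(P)\notin\cA$ for every $(h-1)$-subset $P$ of $J$.
\end{lemma}

\begin{proof}
Let $Z_j(a)$ be the number of $j$-sets with sum $a$, and let $Z_j(a)=0$ for $j<0$. Choose $B$
larger than all these numbers, and put
\[
  \sigma(a)=\sum_{i\ge0}(-B)^i\,Z_{h-1-2i}(a).
\]
From each pair we put into $\cA$ an element on which $\sigma$ is smallest.

Let $J$ be isolated with sum $a\in\cA$, let $P\subseteq J$ have size $h-1$, and put $b=x(P)$ and
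$I=J\setminus P$. Let $c\in\{0,1\}$, and let $T$ be a $j$-set with sum $b+cz$, where $j\le h-1$ and
$j\equiv h-1\pmod2$. The symmetric difference $T\triangle I$ has sum $a+cz$.

Suppose that $I\not\subseteq T$. Then $T\triangle I$ meets $J$, and either its size is less than
$h$, or its size is $h+1$ and it contains $I$. As $J$ is isolated, $T\triangle I=J$; that is, $T=P$
and $c=0$. If $I\subseteq T$, then $T\setminus I$ is a $(j-2)$-set with sum $a+cz$. Every such
$(j-2)$-set is disjoint from $J$ and therefore arises in this way.

Consequently $Z_j(b+cz)=Z_{j-2}(a+cz)$, except that the left side is larger by one when $j=h-1$ and
$c=0$. Hence $\sigma(b+cz)=1-c-\bigl(\sigma(a+cz)-Z_{h-1}(a+cz)\bigr)/B$, and
\[
  \sigma(b)-\sigma(b+z)=1+\frac{\sigma(a+z)-\sigma(a)}B+\frac{Z_{h-1}(a)-Z_{h-1}(a+z)}B>0 .
\]
Thus $b\notin\cA$.
\end{proof}

\subsection{Seeds from pencils of hyperplanes}\label{subsec:seed}

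\begin{proposition}\label{prop:seed}
Let $r\ge3$ and $\eps>0$. Every residue class modulo $r-1$ contains an integer $s_0$ for which
there is a $(u,r)$-complete seed of $N$ vectors in $\F_2^{s_0}$ with $N\le n_r(s_0)$ and
$u\ge(1-\eps)\,n_r(s_0)/r$.
\end{proposition}

\begin{proof}
Put $h=r-1$, let $Q$ be a large power of two, and let $k$ be admissible. Take labels as in
Lemma~\ref{lem:labels} and $\cA$ as in Lemma~\ref{lem:sides}. For each $b\in\F_2^k$, discard $o(Q)$
of the $h$-sets with sum $b$ so that at most $Q$ pairwise disjoint sets remain. Let $\cP_b$ consist
of the remaining sets that have no $(h-1)$-subset with sum in $\cA$. In particular,
\begin{equation}\label{eq:free}
  \text{if }a\in\cA\text{ and }i\in[\ell],\text{ then no member of }\cP_{a+x_i}\text{ contains }i .
\end{equation}

\emph{The hyperplanes.} Let $d=2^{k+1}$ and $E=\F_Q^{hd+1}$. Choose disjoint pairs of coordinates,
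one for each $b\in\F_2^k$, and let $\pi_b\colon E\to\F_Q^2$ be the projection onto the pair of $b$.
Assign distinct one-dimensional subspaces $L_P$ of $\F_Q^2$ to the sets $P\in\cP_b$, and put
$H_P=\pi_b^{-1}(L_P)$. For $i\in[\ell]$ let $W_i\subseteq E$ be the intersection of all the
hyperplanes $H_P$ with $i\in P$. It imposes at most one condition on each pair of coordinates, so
its codimension is at most $2^k$.

For $P\in\cP_b$ we have $\sum_{i\in P}W_i=H_P$. Indeed, on the pair of $b$ each of these $W_i$ is
$L_P$. If $b'\ne b$, then $P$ is not contained in a member of $\cP_{b'}$. So on the pair of $b'$
either some $W_i$ with $i\in P$ is the whole plane, or two of them are different lines.

\emph{The blocks.} Let $\psi_i\colon\F_Q^d\to W_i$ be independent, uniformly random $\F_Q$-linear
maps. Call $P\in\cP_b$ \emph{regular} if $(y_i)_{i\in P}\mapsto\sum_{i\in P}\psi_i(y_i)$ is a
bijection onto $H_P$. Both spaces have dimension $hd$. Hence, if $P$ is not regular, at least $Q-1$
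nonzero functionals on $H_P$ vanish on the images of all $\psi_i$, $i\in P$.

A functional that is nonzero on all these $W_i$ does so with probability $Q^{-hd}$. There are at
most $hQ^{2^k}$ other nonzero functionals. Each of them is nonzero on some $W_i$, and so does so
with probability at most $Q^{-d}$. The expected number of such functionals is therefore at most
$2$, and $P$ fails to be regular with probability at most $2/(Q-1)$. For the members of $\cP_b$
these events are independent, so $y=\lceil\log\ell\rceil$ of them occur with probability at most
$3^y/y!$.

If no member of $\cP_b$ contains $i$, then $\pi_b(W_i)=\F_Q^2$, and $\pi_b\psi_i$ fails to be
surjective with probability at most $Q^{2-d}$. By a union bound and~\eqref{eq:free}, we can fix the
maps so that every $\cP_b$ has $o(Q)$ members that are not regular, and $\pi_{a+x_i}\psi_i$ is
surjective for all $a\in\cA$ and all $i$. Let the server $(i,y)\in[\ell]\times\F_Q^d$ hold the
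vector $(x_i,\psi_i(y))\in\F_2^k\times E$.

\emph{The recovery sets.} Let $(a,w)\in\cA\times E$. Call an isolated $r$-set $J$ with sum $a$
\emph{usable} if $J\setminus\{i\}$ is a regular member of $\cP_{a+x_i}$ for every $i\in J$. By
Lemma~\ref{lem:sides}, this can fail for $i$ only if $J\setminus\{i\}$ was discarded or is not
regular. For each $i$ this excludes $o(Q)$ sets $J$. Hence there are at least $(1-o(1))\ell Q/r$
usable sets.

For a usable $J$ consider the solutions $(y_i)_{i\in J}$ of $\sum_{i\in J}\psi_i(y_i)=w$. Each of
them gives $r$ servers with sum $(a,w)$. Put
\[
  \varphi_i(y)=\pi_{a+x_i}\bigl(w+\psi_i(y)\bigr)\in\F_Q^2 .
\]
Since $J\setminus\{i\}$ is regular, a value $y_i$ occurs in exactly one solution if
$\varphi_i(y_i)\in L_{J\setminus\{i\}}$, and in none otherwise. The map $\varphi_i$ takes each value
$Q^{d-2}$ times. So there are $Q^{d-1}$ solutions, and at most $rQ^{d-2}$ of them have
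$\varphi_i(y_i)=0$ for some $i$. We keep the others.

The kept solutions, over all usable $J$, are pairwise disjoint. Indeed, if one of them uses the
server $(i,y)$, then the nonzero vector $\varphi_i(y)$ determines the line $L_{J\setminus\{i\}}$.
This determines $J\setminus\{i\}\in\cP_{a+x_i}$, and then $y$ determines the solution. Thus $(a,w)$
is the sum of each of $(1-o(1))\,\ell Q^d/r$ disjoint $r$-sets of servers.

\emph{The quotient.} Map all vectors to $(\F_2^k/\{0,z\})\times E$. Every element of this space is
the image of some $(a,w)$ with $a\in\cA$, so the resulting seed is $(u,r)$-complete with
$u=(1-o(1))N/r$, where $N=\ell Q^d$. Its dimension over $\F_2$ is $s_0=k-1+(hd+1)\log_2Q$, and
$n_r(s_0)=(h!\,Q2^k)^{1/h}Q^d$. Hence $N\le n_r(s_0)$ and $N\sim n_r(s_0)$. Finally
$s_0\equiv k-1+\log_2Q\pmod h$, so the choice of $k$ gives every residue class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}\ref{step:a}]
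Here $D_{r-1}\to0$, so~\eqref{eq:lower} gives the lower bound. Let $\eps>0$, and fix a seed from
Proposition~\ref{prop:seed} for each residue class. Write $s=s_0+(r-1)m$; then
$n_r(s)=2^mn_r(s_0)$. By Proposition~\ref{prop:lift}\ref{lift:b} with $m'=0$, we can serve
$u2^m\ge(1-\eps)n_r(s)/r$ requests with locality $r$ using $(1+o(1))n_r(s)$ columns. Since
$2^s\le n_r(s)^{r-1}$, Lemma~\ref{lem:greedy} serves the remaining $O(\eps)n_r(s)$ requests with
$O(\eps^{1/r})n_r(s)$ columns.
\end{proof}

\subsection{The factor two is necessary}

\begin{proof}[Proof of Theorem~\ref{thm:step}\ref{step:b}]
Put $h=r-1$, and suppose that the statement is false. Then there is a sequence of matrices with
$s\to\infty$ and $n\le(r+o(1))t$ columns $g_1,\dots,g_n$ that serve $t$ copies of every request,
where $t\le(1-\eps)n_r(s)/r$. We have $n\ge s\to\infty$, and after adding zero columns we may
assume that $n\sim rt$. For large $s$,
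\begin{equation}\label{eq:few}
  \binom nh\le(2-\eps)\,2^s .
\end{equation}
Write $g(J)$ for the sum of a set $J\subseteq[n]$. For every $v\ne0$ fix $t$ disjoint sets with sum
$v$, and call them \emph{chosen}. Suppose that $a(v)$ of them have size less than $r$ and $b(v)$
have size greater than $r$. Then $n\ge rt-(r-1)a(v)+b(v)$. So the number $f(v)$ of servers outside
the chosen $r$-sets with sum $v$ satisfies
\begin{equation}\label{eq:f}
  f(v)=n-r\bigl(t-a(v)-b(v)\bigr)\le r^2a(v)+o(n),
\end{equation}
uniformly in $v$.

\emph{Many sums have only one representation.} Call $(w,i)\in\F_2^s\times[n]$ \emph{covered} if
$i$ belongs to a chosen $r$-set with sum $w+g_i$. There is at most one such set.
By~\eqref{eq:few} we have $\sum_va(v)=O(2^s)$, so by~\eqref{eq:f} the number of uncovered pairs is
$n+\sum_{v\ne0}f(v)=o(n2^s)$. If $(w,i)$ is covered, then $w$ is the sum of an $h$-set. Thus all
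but $o(2^s)$ vectors are sums of $h$-sets, and $2^s=\Theta(n^h)$. By~\eqref{eq:few}, at least
$(\eps-o(1))2^s$ vectors are the sum of exactly one $h$-set.

Let $Z$ be the set of sums of fewer than $h$ columns, so that $|Z|=o(2^s)$. Call an $h$-set
\emph{reducible} if its sum lies in $Z$, and \emph{unique} if it is not reducible and no other
$h$-set has the same sum. There are $\Omega(n^h)$ unique sets. For an $(h-1)$-set $T$, let $U(T)$
and $R(T)$ be the numbers of $i\notin T$ for which $T\cup\{i\}$ is unique and reducible,
respectively. We estimate $\sum_TU(T)R(T)$ in two ways.

\emph{The sum is small.} Let $T\cup\{i\}$ be unique, let $T\cup\{j\}$ be reducible, and put
$J=T\cup\{i,j\}$. If $J$ is chosen, then it is the set that covers the pair $(g(T\cup\{j\}),i)$,
which lies in $Z\times[n]$. If $J$ is not chosen, then, because $T\cup\{i\}$ is unique, the pair
$(g(T\cup\{i\}),j)$ is uncovered and determines $J$. In both cases there are $o(n2^s)$ possible
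sets $J$, and each arises from at most $r^2$ triples $(T,i,j)$. Hence
$\sum_TU(T)R(T)=o(n^{h+1})$.

\emph{The sum is large.} Let $U(T)>0$ and $v=g(T)$. Then $v\ne0$, since otherwise every
$T\cup\{i\}$ would have the sum $g_i$, which lies in $Z$ as $h\ge2$. Fewer than $h$ chosen sets with
sum $v$ meet $T$. If $J$ is one of the others and $i\in J$, then
\[
  g(T\cup\{i\})=g(J\setminus\{i\}).
\]
So $T\cup\{i\}$ is not unique if $|J|=r$, and it is reducible if $|J|<r$. It follows that
$U(T)\le f(v)+rh$ and $R(T)\ge a(v)-h$. By~\eqref{eq:f}, $R(T)\ge U(T)/r^2-o(n)$. There are at most
$n^{h-1}$ sets $T$, and $\sum_TU(T)=\Theta(n^h)$. The Cauchy--Schwarz inequality now gives
\[
  \sum_TU(T)R(T)\ge\frac1{r^2}\sum_TU(T)^2-o(n^{h+1})=\Omega(n^{h+1}),
\]
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For growing list sizes we have determined the asymptotic length of functional batch codes over all
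finite fields, except on the steps where some $D_r$ is of constant order. For binary codes we have
also determined the step $r=2$ and, on each step $r\ge3$, the first point at which $r$ servers per
request suffice. In all these cases arbitrary requests need asymptotically as many servers as
equal requests. Three questions remain.

\emph{The rest of the steps.} On the steps $r\ge2$, outside Theorems~\ref{thm:step}
and~\ref{thm:curve}, we know the length only up to one server per request. In particular, we do
not claim that $\FB(s,t)/t$ stays close to $r$ immediately after the list size $n_r(s)/r$; for
$r=2$, Theorem~\ref{thm:curve} shows that the ratio rises again after $2^{s-1}$. Is
$\FB(s,t,q)\sim\FP(s,t,q)$ whenever $t\to\infty$?

\emph{Exact values.} Our results have error terms, whereas those of~\cite{Bin,EZ} are exact. It
would be interesting to know how small $|\FB_r(s,t)-rt|$ can be for $t\sim n_r(s)/r$.

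\emph{Explicit codes.} The matrices in Section~\ref{sec:fields} are random. Those in
Sections~\ref{sec:lift} and~\ref{sec:local} are explicit once a seed is fixed, but the seeds are
very large, and the proof of Theorem~\ref{thm:hall} gives extremely slow convergence. We do not
know explicit codes that approach these bounds at moderate lengths.

\end{document}
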